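# One-bit tensor completion without Grothendieck's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the error bound of Ghadermarzy, Plan and Yılmaz for one-bit tensor completion, under both the M-norm and the max-qnorm constraint. The known proof rests on the multilinear Grothendieck inequality. We replace that inequality by one second-moment computation. This also improves the theorem: a factor exponential in the tensor order $d$ becomes $\sqrt{\log d}$.

## 1. The theorem

Let $d\ge2$, let $I=[N_1]\times\dots\times[N_d]$, and put $n=N_1+\dots+N_d$. A tensor is a function $T:I\to\mathbb R$. An array $z=(z_{j,i})_{j\le d,\ i\le N_j}\in\mathbb R^n$ defines the rank-one tensor
$$S_z(i_1,\dots,i_d)=z_{1,i_1}\cdots z_{d,i_d}.$$

The **M-norm** $\|T\|_M$ is the gauge of the convex hull of the rank-one sign tensors $S_z$, $z\in\{\pm1\}^n$. The **max-qnorm** $\|T\|_{\max}$ is the infimum of $\prod_j\max_i\|u_{j,i}\|_2$ over all $p$ and all vectors $u_{j,i}\in\mathbb R^p$ such that
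$$T(i_1,\dots,i_d)=\sum_{k=1}^p\ \prod_{j=1}^d u_{j,i_j}(k).\tag{1}$$
Let $\|\cdot\|$ denote either of the two. Fix $\alpha,R>0$ and an unknown tensor $T^\sharp$ in
$$K=\{T:\ \|T\|_\infty\le\alpha,\ \|T\|\le R\}.$$

Let $f:[-\alpha,\alpha]\to(0,1)$ be differentiable, and suppose the following suprema over $[-\alpha,\alpha]$ are finite:
$$L=\sup\frac{|f'|}{f(1-f)},\qquad \beta=\sup\frac{f(1-f)}{(f')^2},\qquad U=\sup\log\frac1{f(1-f)}.$$

We observe $m$ independent copies $X_t=(\omega_t,Y_t)$ of a pair $X=(\omega,Y)$. The index $\omega$ has an arbitrary distribution $\Pi=(\pi_\omega)$ on $I$. Given $\omega$, the bit $Y\in\{\pm1\}$ equals $1$ with probability $f(T^\sharp(\omega))$. The log-likelihood of one observation is
$$\ell_T(\omega,1)=\log f(T(\omega)),\qquad \ell_T(\omega,-1)=\log\bigl(1-f(T(\omega))\bigr).$$
Write $\|T\|_\Pi^2=\sum_\omega\pi_\omega T(\omega)^2$.

**Theorem 1.** *Let $\hat T$ maximize $\sum_{t=1}^m\ell_T(X_t)$ over $K$. For every $m\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
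$$\|\hat T-T^\sharp\|_\Pi^2\le 8\beta\left(LR\sqrt{\frac{\kappa n}{m}}+U\sqrt{\frac{2\log(1/\delta)}{m}}\right),$$
*where $\kappa=5$ for the M-norm and $\kappa=30\log d$ for the max-qnorm.*

### Previous results

One-bit matrix completion was introduced by Davenport, Plan, van den Berg and Wootters [4]. Cai and Zhou [3] treated the matrix max-norm under general sampling. The main theorem of Ghadermarzy, Plan and Yılmaz [1, Theorem 3] extends this to tensors. For $N_1=\dots=N_d=N$ and $2\le m\le N^d$, it bounds the error by
$$C\beta\left(LR\sqrt{\frac{dN}{m}}+U\sqrt{\frac{\log(4/\delta)}m}\right).$$
Here $C=C_M$ for the M-norm and $C=C_{\max}c_2^d$ for the max-qnorm, with $C_M$ and $C_{\max}$ absolute. The Grothendieck constants in [1] satisfy $c_1<0.9$ and $c_1c_2^2>1.67$. Thus $c_2^2>1.8$ and $\sqrt{\log d}\le c_2^d$. So **Theorem 1 contains both parts of that theorem**, with $C_M=18$ and $C_{\max}=44$.

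The simplest earlier proof I know is that of [1], which follows [3]. It uses:

1. the multilinear Grothendieck inequality of Blei and Tonge [7, 8], through which [2, Lemma 5] places the unit max-qnorm ball inside $c_1c_2^d$ times the unit M-norm ball;
2. a Rademacher complexity bound for sign tensors [2], as in Srebro and Shraibman [5];
3. the Bartlett–Mendelson risk bound, the contraction principle [6], and a separate application of Hoeffding's inequality;
4. a Hellinger distance lemma from [4].

The later analysis of the max-qnorm by Harris and Zhu [9] also pays an exponential Grothendieck factor. For matrices and squared loss, Lee, Srinivasa, Junge and Romberg [11] use entropy estimates, at the cost of logarithmic factors in the matrix size.

### What is new

Grothendieck's inequality writes $T$ as the mean of a *uniformly bounded* random rank-one tensor. Obtaining that uniform bound is the deep step in the known proof, and it is unnecessary. Bounded *second moments* suffice, provided the factors lie on a grid and are small on average. A random tensor with these weaker properties can be written down directly.

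Lemmas 2 and 3 carry this out, replacing items 1 and 2 for both norms at once. The reduction from likelihoods to random signs keeps its standard outline, but a single swap (Lemma 4) does the work of symmetrization and contraction, and concentration is used once.

The proof in Section 2 relies on no result from the references. Its tools are the inequalities of Jensen, Cauchy–Schwarz and Markov, and the bound $\cosh x\le e^{x^2/2}$.

## 2. Proof

Throughout, $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$ are uniform random signs, independent of each other and of everything else. Set
$$(h,v)=(1,1)\ \text{ for the M-norm},\qquad (h,v)=(2/\sqrt d,\ 5)\ \text{ for the max-qnorm}.$$

**Lemma 2.** *If $\|T\|<1$, there is a random $z\in(h\mathbb Z)^n$, taking finitely many values, such that*
$$\mathbb E S_z=T,\qquad \mathbb E\|z\|_1\le n,\qquad \mathbb E S_z(\omega)^2\le v\quad\text{for all }\omega\in I.$$

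*Proof.* For the M-norm this is immediate from the definition, with $z\in\{\pm1\}^n$.

For the max-qnorm, rescale the factors in (1) so that every $\|u_{j,i}\|_2\le1$. Take independent uniform $\sigma_1,\dots,\sigma_{d-1}\in\{\pm1\}^p$. Let $\sigma_d$ be their coordinatewise product, which is also uniform. Write $\sigma^A=\prod_{k\in A}\sigma(k)$ for $A\subseteq[p]$. Then
$$\mathbb E\prod_{j=1}^d\sigma_j^{A_j}=\prod_{j<d}\mathbb E\,\sigma_j^{A_j\triangle A_d}=\begin{cases}1&\text{if }A_1=\dots=A_d,\\0&\text{otherwise.}\end{cases}\tag{2}$$

Put $x_{j,i}=\langle u_{j,i},\sigma_j\rangle$. Given $\sigma=(\sigma_1,\dots,\sigma_d)$, obtain $z_{j,i}$ by rounding $x_{j,i}$ at random to one of the two adjacent multiples of $h$, preserving its mean. Round all coordinates independently. Rounding never crosses zero, so
$$\mathbb E|z_{j,i}|=\mathbb E|x_{j,i}|\le(\mathbb E x_{j,i}^2)^{1/2}\le1.$$
Hence $\mathbb E\|z\|_1\le n$.

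Fix $\omega=(i_1,\dots,i_d)$, and abbreviate the subscript $(j,i_j)$ to $j$. By (2) and (1),
$$\mathbb E S_z(\omega)=\mathbb E\prod_jx_j=\sum_k\prod_ju_j(k)=T(\omega).$$

Rounding adds variance at most $h^2/4=1/d$. With $b_j(k,l)=2u_j(k)u_j(l)$, we therefore have
$$\mathbb E[z_j^2\mid\sigma]\le x_j^2+\frac1d\le1+\frac1d+\sum_{k<l}b_j(k,l)\,\sigma_j^{\{k,l\}}.$$
Multiply these inequalities over $j$ and apply (2) again:
$$\mathbb E S_z(\omega)^2\le\Bigl(1+\frac1d\Bigr)^d+\sum_{k<l}\prod_jb_j(k,l).$$
For every $j$ we have $|b_j(k,l)|\le1$ and $\sum_{k<l}b_j(k,l)^2\le2\|u_j\|_2^4\le2$. Cauchy–Schwarz on the first two factors bounds the last sum by $2$. Thus $\mathbb E S_z(\omega)^2\le e+2<5$. ∎

**Lemma 3.** *For any fixed $\omega_1,\dots,\omega_m\in I$, with repetitions allowed,*
$$\mathbb E\sup_{\|T\|\le R}\ \sum_{t=1}^m\varepsilon_tT(\omega_t)\le R\sqrt{\kappa nm}.$$

*Proof.* By homogeneity it suffices to take $R=1$ and the supremum over $\|T\|<1$. For $\lambda>0$ define
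$$G_z=\sum_t\Bigl(\lambda\varepsilon_tS_z(\omega_t)-\frac{\lambda^2}2S_z(\omega_t)^2\Bigr)-\|z\|_1,\qquad W=\sum_{z\in(h\mathbb Z)^n}e^{G_z}.$$
Since $\cosh x\le e^{x^2/2}$,
$$\mathbb EW\le\sum_{z\in(h\mathbb Z)^n}e^{-\|z\|_1}=\Bigl(1+\frac2{e^h-1}\Bigr)^n\le\Bigl(1+\frac2h\Bigr)^n.$$

Fix the signs $\varepsilon_t$ and a tensor with $\|T\|<1$. The inequality $G_z\le\log W$ holds at every grid point $z$. Averaging it over the random $z$ of Lemma 2 gives
$$\lambda\sum_t\varepsilon_tT(\omega_t)\le\log W+n+\frac{\lambda^2vm}2.$$
The right side does not depend on $T$. Put $c=1+\log(1+2/h)$. By Jensen's inequality,
$$\mathbb E\sup_{\|T\|<1}\sum_t\varepsilon_tT(\omega_t)\le\frac{cn}\lambda+\frac{\lambda vm}2=\sqrt{2cv\,nm}\qquad\text{for }\lambda=\sqrt{\frac{2cn}{vm}}.$$
For the M-norm, $2cv=2+2\log3<5$. For the max-qnorm, $2cv=10\log\bigl(e(1+\sqrt d)\bigr)\le30\log d$, because $e(1+\sqrt d)\le2e\sqrt d\le d^3$ when $d\ge2$. ∎

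We now turn to the likelihood. All maxima below are over the compact closure $\overline K$ of $K$. By continuity, the bound of Lemma 3 also holds for the maximum over $\overline K$. For $A,B\in\overline K$, the definitions of $U$ and $L$ and the mean value theorem give
$$-U\le\ell_A\le0,\qquad|\ell_A(\omega,y)-\ell_B(\omega,y)|\le L\,|A(\omega)-B(\omega)|.\tag{3}$$
For each fixed $T$, put $\mu(T)=\mathbb E\ell_T(X)$ and $g_T=\ell_T-\mu(T)$.

**Lemma 4.** *For every continuous $w:\overline K\to\mathbb R$,*
$$\mathbb E\max_T\,[w(T)+g_T(X)]\le\mathbb E\max_T\,[w(T)+2L\varepsilon T(\omega)].$$

*Proof.* For each of the finitely many values of $X=(\omega,Y)$, choose a maximizer on the left. Call the resulting random tensor $A$. Let $B$ have the same law as $A$ and be independent of $X$. Then $\mathbb Ew(A)=\mathbb Ew(B)$ and $\mathbb E\mu(A)=\mathbb E\mu(B)=\mathbb E\ell_B(X)$. So, by (3), the left side equals
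$$\mathbb E\Bigl[\frac{w(A)+w(B)}2+\ell_A(X)-\ell_B(X)\Bigr]\le\mathbb E\Bigl[\frac{w(A)+w(B)}2+L|A(\omega)-B(\omega)|\Bigr].$$
When $A(\omega)\ge B(\omega)$, the last bracket equals
$$\tfrac12[w(A)+2LA(\omega)]+\tfrac12[w(B)-2LB(\omega)].$$
Otherwise the same holds with $A$ and $B$ exchanged. In both cases the bracket is at most $\mathbb E_\varepsilon\max_T[w(T)+2L\varepsilon T(\omega)]$. ∎

**Proof of Theorem 1.** Define
$$Z=\max_T\sum_{t=1}^m\bigl(g_T(X_t)-g_{T^\sharp}(X_t)\bigr).$$

*Step 1: $Z$ controls the error.* Fix $T\in K$ and $\omega\in I$. Write $f(T^\sharp(\omega))=\sin^2a$ and $f(T(\omega))=\sin^2b$, with $a,b\in(0,\pi/2)$. The derivative of $\arcsin\sqrt f$ is $f'/(2\sqrt{f(1-f)})$, which has absolute value at least $1/(2\sqrt\beta)$. Jensen's inequality, the bound $-2\log\cos s=\int_0^{|s|}2\tan x\,dx\ge s^2$ for $|s|<\pi/2$, and the mean value theorem give
$$\begin{aligned}\mathbb E[\ell_{T^\sharp}(X)-\ell_T(X)\mid\omega]&\ge-2\log\mathbb E\bigl[e^{(\ell_T(X)-\ell_{T^\sharp}(X))/2}\bigm|\omega\bigr]\\&=-2\log\cos(a-b)\ \ge\ (a-b)^2\ \ge\ \frac{(T(\omega)-T^\sharp(\omega))^2}{4\beta}.\end{aligned}$$
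Averaging over $\omega$ shows that $\|T-T^\sharp\|_\Pi^2\le4\beta(\mu(T^\sharp)-\mu(T))$ for every $T\in K$. Since $\sum_t\ell_{\hat T}(X_t)\ge\sum_t\ell_{T^\sharp}(X_t)$, we get
$$\|\hat T-T^\sharp\|_\Pi^2\le4\beta\bigl(\mu(T^\sharp)-\mu(\hat T)\bigr)\le\frac{4\beta Z}m.\tag{4}$$

*Step 2: the mean of $Z$.* The terms $g_{T^\sharp}(X_t)$ have mean zero and do not depend on $T$. Use Lemma 4 to replace $g_T(X_t)$ by $2L\varepsilon_tT(\omega_t)$ for $t=1,\dots,m$ in turn. Each time, condition on the variables with other indices and let $w$ be the sum of the other $m-1$ terms. Then apply Lemma 3 conditionally on $\omega_1,\dots,\omega_m$:
$$\mathbb EZ=\mathbb E\max_T\sum_tg_T(X_t)\le2L\,\mathbb E\max_T\sum_t\varepsilon_tT(\omega_t)\le2LR\sqrt{\kappa nm}.\tag{5}$$

*Step 3: concentration.* By (3), changing one $X_t$ changes $Z$ by at most $2U$. By independence, the increments
$$\Delta_t=\mathbb E[Z\mid X_1,\dots,X_t]-\mathbb E[Z\mid X_1,\dots,X_{t-1}]$$
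therefore lie in $[-2U,2U]$. They have conditional mean zero, so convexity gives
$$\mathbb E[e^{s\Delta_t}\mid X_1,\dots,X_{t-1}]\le\cosh(2Us)\le e^{2U^2s^2}.$$
Hence $\mathbb Ee^{s(Z-\mathbb EZ)}\le e^{2mU^2s^2}$. For $\tau>0$, Markov's inequality with $s=\tau/(4mU^2)$ gives $\mathbb P(Z>\mathbb EZ+\tau)\le e^{-\tau^2/(8mU^2)}$. So, with probability at least $1-\delta$,
$$Z\le\mathbb EZ+2U\sqrt{2m\log(1/\delta)}.\tag{6}$$

Combining (4), (5) and (6) proves the theorem. ∎

## 3. The low-rank corollary

The low-rank statement [1, Corollary 4] follows from Theorem 1 once the two norms are bounded in terms of the rank. For completeness we prove sufficient bounds, using the classical maximal-determinant choice of basis due to Auerbach.

**Proposition 5.** *If $T$ has CP rank at most $r$ and $\|T\|_\infty\le\alpha$, then $\|T\|_M\le r^{d-1}\alpha$ and $\|T\|_{\max}\le r^{d(d-1)/2}\alpha$.*

*Proof.* Assume $T\ne0$. The slices obtained by fixing the $j$-th index span a space of dimension at most $r$. Among bases of this space consisting of slices, choose one with the largest absolute determinant, and let $J_j\subseteq[N_j]$ be its index set. By Cramer's rule, slice $i$ is a combination of the slices $k\in J_j$ with coefficients $a_j(i,k)\in[-1,1]$. Applying this for $j=1,\dots,d-1$ gives
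$$T(i_1,\dots,i_d)=\sum_{k_1\in J_1,\dots,k_{d-1}\in J_{d-1}}a_1(i_1,k_1)\cdots a_{d-1}(i_{d-1},k_{d-1})\,T(k_1,\dots,k_{d-1},i_d).$$
So $T/\alpha$ is a sum of $p\le r^{d-1}$ tensors $S_x$ with $x\in[-1,1]^n$. Each has M-norm at most $1$, as one sees by rounding the coordinates of $x$ independently to signs, preserving their means. The same sum is a factorization (1) of $T/\alpha$ whose vectors all have length at most $\sqrt p$. ∎

These radii are no larger than those used in [1]. In particular, $O(dN)$ bits suffice for any fixed accuracy and confidence when $f$, $\alpha$ and the M-norm radius are fixed. Other refinements of the rank bounds appear in [9, 10].

## 4. Sources of the ideas

Identity (2) is the usual orthogonality of Walsh functions, in the convolution form familiar from work on multilinear Grothendieck inequalities [7]. Unbiased rounding is standard. The weighted sum $W$ is a countable version of the PAC-Bayesian argument [12], which Aden-Ali [13] applied to injective norms of random tensors. Lemma 4 merges symmetrization with the coordinate-by-coordinate proof of the contraction principle [14, 15]. Step 1 is a trigonometric form of the Hellinger comparison in [4], and Step 3 is the Azuma–McDiarmid argument [16].

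To my knowledge, the use of Lemmas 2 and 3 in place of Grothendieck's inequality is new, as is the resulting factor $\sqrt{\log d}$. I do not know whether this last factor can be removed.
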